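\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ccG}{\mathcal{G}}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\title[The determinant in positive characteristic]{Tensor rank of the determinant\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

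\begin{document}

\begin{abstract}
The tensor rank of a multilinear form is the least number of products of linear forms that add up to it.
We prove that over every field of odd characteristic the $n\times n$ determinant has greater tensor rank
than the permanent for all $n\geq 3$, and that the ratio of the two ranks grows exponentially.
In characteristic two we show that their common rank exceeds $2^{n-1}$ for $n \geq 3$,
and we find all minimal decompositions over the field with two elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, let $V=\kk^n$, and let $T\in (V^*)^{\otimes n}$ be a multilinear form.
The \defining{tensor rank} $R_\kk(T)$ is the smallest length $r$ of an expression
\[
  T=\sum_{t=1}^r \ell_{t,1}\otimes\dotsb\otimes\ell_{t,n}, \qquad \ell_{t,i}\in V^*\setminus\{0\}.
\]
An expression of this smallest length, taken up to the order of its summands, is a \defining{minimal decomposition}.

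For example, the determinant $\Det_n$ and the permanent $\per_n$ are multilinear in the rows of a matrix,
and their definitions have $n!$ summands each.
When $2$ is invertible, Glynn's formula \cite{Glynn}
\begin{equation}\label{eq: Glynn}
  \per_n=\frac{1}{2^{n-1}}\sum_{\substack{u\in\{\pm1\}^n\\ u_1=1}} u_1\dotsm u_n\; u\otimes\dotsb\otimes u
\end{equation}
gives $R_\kk(\per_n)\leq 2^{n-1}$.
On the other hand $\Det_3$ has rank $5$ over every field \cite{Derksen,KM}.
One would like to know whether the determinant remains the more expensive of the two for all larger $n$, and by how much.

Han, Ju, and Kim \cite{HJK} separated the two ranks for all $n \geq 3$ in characteristic zero.
In a fixed positive characteristic this has been known only for small $n$.
We establish the separation in every odd characteristic, beginning with its asymptotic form.

\begin{thm}\label{thm: exponential}
  Suppose $\kk$ has odd characteristic $p$. Then
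  \[
    \liminf_{n\to\infty} R_\kk(\Det_n)^{1/n}\;\geq\;
    \begin{cases}
      \exp\bigl(1+\frac{\pi}{2}-\frac{\pi}{\sqrt3}\bigr), & p=3,\\[2pt]
      \bigl(1-\frac1p\bigr)\,\ee, & p\geq5.
    \end{cases}
  \]
  In particular $R_\kk(\Det_n)>2.13^n$ for all sufficiently large $n$.
\end{thm}

A different argument covers every size of matrix and every field.

\begin{thm}\label{thm: all fields}
  Suppose $n\geq3$. Over any field, $R_\kk(\Det_n)\geq 2^{n-1}+\lfloor (n-1)/2\rfloor$.
  Over a finite field, moreover, $R_{\F_q}(\Det_n)\geq\bigl(1+\frac{1}{16q^4}\bigr)2^{n-1}$.
\end{thm}

Comparing these bounds with \eqref{eq: Glynn} answers the question.

\begin{cor}\label{cor: separation}
  In odd characteristic $R_\kk(\Det_n)>R_\kk(\per_n)$ for all $n\geq3$,
  and the ratio of the two ranks exceeds $1.06^n$ for large $n$.
\end{cor}

In characteristic two $\Det_n=\per_n$, and Theorem~\ref{thm: all fields} says that
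no formula is as short as Glynn's, however large the field.
The same method gives $R_\kk(\Det_4)=12$ over every field (Proposition~\ref{prop: det4}).
This was known in characteristic other than two \cite{HJK} and over $\F_2$ \cite{HGJ}.
Over $\F_2$ we are able to list the minimal decompositions for all $n$.

\begin{thm}\label{thm: classification}
  Suppose $\kk=\F_2$ and $n\geq3$. The minimal decompositions of the determinant are exactly the expressions
  \[
    \Det_n=\sum_{u\in V^*\setminus\{a_1,\dotsc,a_n\}}(u+a_1)\otimes\dotsb\otimes(u+a_n)
  \]
  in which $a_1,\dotsc,a_n\in V^*$ are distinct.
\end{thm}

\begin{cor}\label{cor: uniqueness}
  For $n\geq3$ there are $(2^n-1)(2^n-2)\dotsm(2^n-n+1)$ minimal decompositions of $\Det_n$ over $\F_2$.
  They form a single orbit under $\GL(V)$ and permutations of the factors if and only if $n=3$.
\end{cor}

Most of what is known about these ranks is recent.
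Houston, Goucher, and Johnston \cite{HGJ} found a formula for the determinant
which has at most $p^n$ summands in characteristic $p$, and $2^n-n$ summands when $p=2$; see \cite{JCK} for a refinement.
They also proved that over any field
\begin{equation}\label{eq: HGJ}
  R_\kk(\Det_n)\geq\binom{n}{\lfloor n/2\rfloor}+1 \qquad (n\geq4),
\end{equation}
with an additive improvement of order $n$ over finite fields.
The separation in \cite{HJK} comes from the bound
\begin{equation}\label{eq: HJK}
  R_\kk(\Det_n)\geq\frac{n^n}{n!} \qquad (\operatorname{char}\kk=0).
\end{equation}
Its proof shows that a certain integer matrix is invertible, and this gives no information modulo the primes dividing its determinant.
The constants in Theorem~\ref{thm: exponential} tend, as $p\to\infty$, to the growth rate $\ee$ of \eqref{eq: HJK}.

Han, Ju, Kim, Kim, and Sim \cite{HJKKS} have just proved that $R_\C(\per_n)=2^{n-1}$.
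Their argument can be adapted to the determinant over any field, where it improves \eqref{eq: HGJ} to $2^{n-1}$;
it is the starting point of \textsection\ref{sec: Hilbert}.
Finally, the rank over $\F_2$ was determined by Ragel \cite{Ragel}.

\begin{thm}[Ragel]\label{thm: Ragel}
  $R_{\F_2}(\Det_n)=2^n-n$.
\end{thm}

The count with which \textsection\ref{sec: F2} begins also yields this lower bound, for which we claim no novelty.
We do not determine the rank for $n\geq5$ over larger fields of characteristic two,
nor the exact growth rate in odd characteristic.

\subsection*{Notation}

We write $e_1,\dotsc,e_n$ for the standard basis of $V$ and $e_1^*,\dotsc,e_n^*$ for the dual basis.
We identify $\Lambda^nV$ with $\kk$, so that $\Det_n(v_1,\dotsc,v_n)=v_1\wedge\dotsb\wedge v_n$
and the pairing $\Lambda^jV\times\Lambda^{n-j}V\to\kk$ is perfect.
A binomial coefficient with negative lower entry is zero.
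Rank cannot increase when the field is extended,
so in \textsection\ref{sec: Koszul} and \textsection\ref{sec: Hilbert} we pass to the algebraic closure.

\begin{remark*}
  Theorem~\ref{thm: exponential} is obtained from the rank of a matrix depending linearly on the tensor.
  It therefore holds for border rank as well.
\end{remark*}

\section{Explicit expressions}\label{sec: explicit}

We first record a shifted form of Ryser's formula \cite{Ryser}.
Regard $u\in\{0,1\}^n$ as the linear form $\sum u_je_j^*$ and let $|u|$ be the number of its nonzero entries.
For any $a_1,\dotsc,a_n\in V^*$ we claim that
\begin{equation}\label{eq: Ryser}
  \per_n=\sum_{u\in\{0,1\}^n}(-1)^{n-|u|}\,(u-a_1)\otimes\dotsb\otimes(u-a_n).
\end{equation}
Indeed, the value of $(u-a_1)\otimes\dotsb\otimes(u-a_n)$ at $(e_{j_1},\dotsc,e_{j_n})$
is $u_{j_1}\dotsm u_{j_n}$ plus a polynomial in $u$ of degree less than $n$.
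The alternating sum kills every monomial that omits a variable, and it sends $u_1\dotsm u_n$ to $1$.
So the right hand side takes the value $1$ if $j_1,\dotsc,j_n$ are distinct, and $0$ otherwise.

If the $a_i$ are distinct elements of $\{0,1\}^n$, then $n$ of the summands vanish. Hence
\begin{equation}\label{eq: upper bound}
  R_\kk(\Det_n)\leq 2^n-n \qquad (\operatorname{char}\kk=2),
\end{equation}
and the expressions in Theorem~\ref{thm: classification} are valid.
The formula of \cite{HGJ} in characteristic two is the case $a_i=e_i^*$.

\section{Koszul flattenings}\label{sec: Koszul}

In this section $\kk$ is algebraically closed of characteristic $p>0$.
For $0\leq a,b\leq n-1$ consider the $\GL(V)$-equivariant map
\[
  L_{a,b}\colon \Lambda^aV\otimes\Lambda^bV^*\to\Lambda^{a+1}V\otimes\Lambda^{b+1}V^*,
  \qquad \eta\otimes\xi\mapsto\sum_{i=1}^n(\eta\wedge e_i)\otimes(\xi\wedge e_i^*),
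\]
and set
\[
  \gamma_a=\max_{0\leq b\leq n-1}\ \frac{\rk L_{a,b}}{\binom na\binom{n-1}{b}} .
\]

\begin{prop}\label{prop: product}
  $R_\kk(\Det_n)\geq\gamma_0\gamma_1\dotsm\gamma_{n-1}$.
\end{prop}

As in \cite{HJK}, we use the Koszul flattenings of Landsberg and Ottaviani \cite{LO} in the iterated form of \cite{HOOS}.
In characteristic $p$ the maps $L_{a,b}$ can lose a fixed proportion of their rank, and we need to control how $n$ such losses accumulate.
The next lemma does this, by the familiar argument that a canonical destabilizing subspace must be invariant.

Fix $a,b$ and a finite dimensional space $G$. For a subspace $M\subseteq G\otimes\Lambda^aV$ let
\[
  M^+=(\mathrm{id}_G\otimes L_{a,b})(M\otimes\Lambda^bV^*).
\]

\begin{lem}\label{lem: growth}
  We have $\dim M^+\geq\kappa\dim M$, where $\kappa=\rk L_{a,b}/\binom na$.
\end{lem}

\begin{proof}
  Put $f(M)=\dim M^+-\kappa\dim M$.
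  Since $(M_1+M_2)^+=M_1^++M_2^+$ and $(M_1\cap M_2)^+\subseteq M_1^+\cap M_2^+$,
  \[
    f(M_1+M_2)+f(M_1\cap M_2)\leq f(M_1)+f(M_2).
  \]
  Thus the subspaces minimizing $f$ are closed under sums, and there is a largest one.
  The function $f$ is invariant under $\GL(G)\times\GL(V)$, so this subspace is a subrepresentation.
  The representation $\Lambda^aV$ is irreducible in every characteristic,
  because its weight spaces are lines which permutation matrices permute transitively.
  Hence $G\otimes\Lambda^aV$ is irreducible too, and $f$ attains its minimum at $0$ or at the whole space.
  It vanishes at both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: product}]
  For $1\leq j\leq n$ let $b_j$ attain the maximum defining $\gamma_{j-1}$,
  and put $E_j=\Lambda^{b_j}V^*$ and $E_j'=\Lambda^{b_j+1}V^*$.
  Define a linear map $\Phi$ from $(V^*)^{\otimes n}$ to $\operatorname{Hom}(\bigotimes E_j,\bigotimes E'_j)$ by
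  \[
    \Phi(\ell_1\otimes\dotsb\otimes\ell_n)\colon\ \xi_1\otimes\dotsb\otimes\xi_n\mapsto
    (\xi_1\wedge\ell_1)\otimes\dotsb\otimes(\xi_n\wedge\ell_n).
  \]
  Wedging with a nonzero linear form has rank $\binom{n-1}{b_j}$ on $E_j$, so
  \begin{equation}\label{eq: flattening}
    \rk\Phi(\Det_n)\leq R_\kk(\Det_n)\prod_{j=1}^n\binom{n-1}{b_j}.
  \end{equation}

  We build up $\Phi(\Det_n)$ one factor at a time.
  Let $\Phi_j\colon E_1\otimes\dotsb\otimes E_j\to E_1'\otimes\dotsb\otimes E_j'\otimes\Lambda^jV$
  send $\xi_1\otimes\dotsb\otimes\xi_j$ to
  \[
    \sum_{i_1,\dotsc,i_j}(\xi_1\wedge e_{i_1}^*)\otimes\dotsb\otimes(\xi_j\wedge e_{i_j}^*)
       \otimes(e_{i_1}\wedge\dotsb\wedge e_{i_j}).
  \]
  Then $\Phi_0$ is the identity of $\kk$ and $\Phi_n=\Phi(\Det_n)$.
  Up to the order of the tensor factors, $\im\Phi_j=(\im\Phi_{j-1})^+$,
  where $(a,b)=(j-1,b_j)$ and $G=E_1'\otimes\dotsb\otimes E'_{j-1}$.
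  By Lemma~\ref{lem: growth},
  \[
    \rk\Phi_j\geq\gamma_{j-1}\binom{n-1}{b_j}\rk\Phi_{j-1}.
  \]
  Multiplying these inequalities and comparing with \eqref{eq: flattening} finishes the proof.
\end{proof}

To evaluate the bound we use a special case of Wilson's formula for the ranks of inclusion matrices \cite{Wilson}.

\begin{thm}[Wilson]\label{thm: Wilson}
  For $m\geq2c+1$, the $0$--$1$ matrix recording the inclusions between the $c$-element and $(c+1)$-element subsets
  of an $m$-element set has rank
  \[
    \sum_{\substack{k\geq0\\ p\,\nmid\, k+1}}\left[\binom{m}{c-k}-\binom{m}{c-k-1}\right]
  \]
  in characteristic $p$.
\end{thm}

\begin{lem}\label{lem: rank of L}
  Suppose $a+b\leq n-1$ and let $D_k=\binom{n}{a-k}\binom{n}{b-k}$. Then $D_0\geq D_1\geq\dotsb$ and
  \[
    \rk L_{a,b}=\sum_{\substack{k\geq0\\ p\,\nmid\, k+1}}(D_k-D_{k+1}).
  \]
\end{lem}

\begin{proof}
  The source of $L_{a,b}$ has a basis $(e_S\wedge e_C)\otimes(e^*_T\wedge e_C^*)$,
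  indexed by disjoint sets $S,T,C\subseteq\{1,\dotsc,n\}$ with $|S|+|C|=a$ and $|T|+|C|=b$.
  The target has a similar basis.
  Such an element is independent of the ordering of $C$, provided that the same ordering is used in both factors.
  Therefore $L_{a,b}$ sends the element indexed by $(S,T,C)$ to the sum of those indexed by $(S,T,C\cup\{i\})$,
  for $i\notin S\cup T\cup C$.

  So $L_{a,b}$ is a direct sum of inclusion matrices, one for each pair $(S,T)$,
  with $c=a-|S|$ and $m=n-|S|-|T|=n-a-b+2c\geq2c+1$.
  The sum of $\binom{m}{c-k}$ over all pairs counts the basis of $\Lambda^{a-k}V\otimes\Lambda^{b-k}V^*$, and so equals $D_k$.
  Each $\binom{m}{c-k}$ is nonincreasing in $k$, and Theorem~\ref{thm: Wilson} gives the rank.
\end{proof}

\begin{example}
  Take $b=n-1-a$. If $p>(n+1)/2$ then every $L_{a,b}$ is injective, so $\gamma_a\geq n/(a+1)$, and we recover \eqref{eq: HJK}.
  If $p=3$ and $n=6$, the only maps that are not injective are $L_{2,3}$ and $L_{3,2}$, which have rank $294$ instead of $300$.
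  Thus $R_\kk(\Det_6)\geq 64.8\cdot0.98^2>62$, whereas $R_\kk(\per_6)\leq32$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm: exponential}]
  Since $\Det_{n-1}$ is a restriction of $\Det_n$, it suffices to consider even $n$.
  Up to sign, $L_{n-1-a,n-1-b}$ is the transpose of $L_{a,b}$ with respect to the wedge pairings.
  Hence $\gamma_{n-1-a}=\gamma_a\binom na/\binom{n}{a+1}$, and Proposition~\ref{prop: product} becomes
  $R_\kk(\Det_n)\geq\binom{n}{n/2}\prod_{a\geq n/2}\gamma_a^2$. Equivalently,
  \begin{equation}\label{eq: integral}
    \frac1n\log R_\kk(\Det_n)\geq\frac1n\log\binom{n}{n/2}+2\int_{1/2}^1\log\gamma_{\lfloor xn\rfloor}\,dx .
  \end{equation}
  The choice $b=0$ shows that $\gamma_a\geq1$.
  So by Fatou's lemma we only need to bound $g(x)=\liminf_n\gamma_{\lfloor xn\rfloor}$ for each $x\in(\frac12,1)$.

  Given $0<\lambda<1$, define $y\in(0,1-x)$ by $xy=\lambda(1-x)(1-y)$,
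  and take $a=\lfloor xn\rfloor$ and $b=\lfloor yn\rfloor$.
  Then $D_k/D_0\to\lambda^k$ for each fixed $k$.
  The terms in Lemma~\ref{lem: rank of L} are nonnegative, so
  \[
    \liminf_n\frac{\rk L_{a,b}}{D_0}\geq\sum_{p\,\nmid\,k+1}(\lambda^k-\lambda^{k+1})=\frac{1-\lambda^{p-1}}{1-\lambda^p}.
  \]
  Also $\binom nb/\binom{n-1}{b}\to1/(1-y)=1+\lambda(1-x)/x$. Therefore
  \begin{equation}\label{eq: g}
    g(x)\geq\left(1+\lambda\,\frac{1-x}{x}\right)\frac{1-\lambda^{p-1}}{1-\lambda^p}.
  \end{equation}

  Letting $\lambda\to1$ gives $g(x)\geq(1-\frac1p)/x$.
  The first term on the right of \eqref{eq: integral} tends to $\log 2$, and $\log2-2\int_{1/2}^1\log x\,dx=1$.
  This proves the bound $(1-\frac1p)\ee$, which exceeds $2.17$ for $p\geq5$.

  For $p=3$ we instead put $\lambda=(1-x)/x$ in \eqref{eq: g}. With $s=2x-1$ the result is
  \[
    g(x)\geq\frac1x\cdot\frac{1-2x(1-x)}{1-x(1-x)}=\frac1x\cdot\frac{(1+s^2)/2}{(3+s^2)/4}.
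  \]
  So the lower limit of \eqref{eq: integral} is at least
  \[
    1+\int_0^1\log\frac{1+s^2}{2}\,ds-\int_0^1\log\frac{3+s^2}{4}\,ds
    =1+\Bigl(\frac\pi2-2\Bigr)-\Bigl(\frac{\pi}{\sqrt3}-2\Bigr).
  \]
  The exponential of this number is $2.131\ldots$.
\end{proof}

\section{Hilbert function}\label{sec: Hilbert}

We turn to Theorem~\ref{thm: all fields}.
Now $\kk$ is algebraically closed of any characteristic, and we fix an expression
$\Det_n=\sum_{t=1}^r\ell_{t,1}\otimes\dotsb\otimes\ell_{t,n}$ with all $\ell_{t,i}\neq0$.

Let $A=\kk^r$ be the algebra of functions on $\{1,\dotsc,r\}$ and let $\tau\colon A\to\kk$ be the sum of the values.
For $v\in V$ let $v^{(i)}\in A$ be the function $t\mapsto\ell_{t,i}(v)$. Then
\begin{equation}\label{eq: tau}
  \tau\bigl(v_1^{(1)}\dotsm v_n^{(n)}\bigr)=v_1\wedge\dotsb\wedge v_n .
\end{equation}
Let $U_j\subseteq A$ be the span of the products $v_1^{(1)}\dotsm v_j^{(j)}$, with $U_0$ the constants.
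Its dimension is the Hilbert function of the corresponding $r$ points of $(\PP V^*)^n$
in multidegree $(1,\dotsc,1,0,\dotsc,0)$.
By \eqref{eq: tau} and the perfectness of the wedge pairing, there is a well defined surjection
\[
  \pi_j\colon U_j\to\Lambda^jV,\qquad v_1^{(1)}\dotsm v_j^{(j)}\mapsto v_1\wedge\dotsb\wedge v_j .
\]

For $j\leq n-2$ let $Q_j\subseteq A$ be the span of the elements $v^{(j+1)}v^{(j+2)}$, $v\in V$.
For general $v$ this element is a unit of $A$, so the number
\[
  \delta_j=\dim Q_jU_j-\dim U_j
\]
is nonnegative.
As $Q_jU_j\subseteq\ker\pi_{j+2}$, we have $\dim U_{j+2}-\dim U_j\geq\binom{n}{j+2}+\delta_j$.
Adding these up for even $j$ gives
\begin{equation}\label{eq: telescope}
  r\geq2^{n-1}+\sum_{j \text{ even}}\delta_j .
\end{equation}
Telescoping a Hilbert function in this way is a technique from the study of Waring ranks of monomials \cite{CCG,BBT},
and steps of two tensor factors are used for the permanent in \cite{HJKKS}.
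What we add is a lower bound on $\delta_j$.

\begin{prop}\label{prop: delta}
  Suppose $0\leq j\leq n-3$ and $W\subseteq V$ has dimension $3$.
  Let $q_t$ be the restriction of the quadratic form $\ell_{t,j+1}\ell_{t,j+2}$ to $W$,
  and let $m$ be the number of proportionality classes among the nonzero $q_t$. Then
  \[
    m\,\delta_j\geq\binom{n-3}{j}.
  \]
\end{prop}

Let $Y=\{t : q_t\neq0\}$, and let $Y_1,\dotsc,Y_m\subseteq Y$ be the proportionality classes.
Let $U^\circ\subseteq U_j$ be the span of those $u\in U_j$ whose support meets at most one of $Y_1,\dotsc,Y_m$.
The proposition follows from two opposite bounds on the codimension of $U^\circ$.

\begin{lem}\label{lem: codim large}
  $\dim U_j/U^\circ\geq\binom{n-3}{j}$.
\end{lem}

\begin{proof}
  Let $\omega$ span $\Lambda^3W$.
  The map $u\mapsto\pi_j(u)\wedge\omega$ has rank $\binom{n-3}{j}$, and we claim that it vanishes on $U^\circ$.

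  Suppose the support of $u$ meets at most one class.
  The quadrics in that class have the same two linear factors, up to scalars and order,
  and these have a common zero $0\neq v\in W$. (If no class is met, take any nonzero $v\in W$.)
  For $t\notin Y$, one of $\ell_{t,j+1}$ and $\ell_{t,j+2}$ vanishes on all of $W$.
  It follows that $u\,v^{(j+1)}w^{(j+2)}=0$ for every $w\in W$.
  Applying $\pi_{j+2}$ we get $\pi_j(u)\wedge v\wedge w=0$, and hence $\pi_j(u)\wedge\omega=0$.
\end{proof}

In particular $U^\circ\neq U_j$, so $Y$ is not empty.

\begin{lem}\label{lem: codim small}
  $\dim U_j/U^\circ\leq(m-1)\delta_j$.
\end{lem}

\begin{proof}
  Evaluations at points of $W$ span the dual of the space of quadratic forms on $W$.
  So for each linear functional $\varphi$ on that space, the function $t\mapsto\varphi(q_t)$ lies in $Q_j$.
  Two general functionals give $f,g\in Q_j$ such that $f$ has no zeros on $Y$
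  and $h=g/f\in\kk^Y$ takes $m$ distinct constant values on $Y_1,\dotsc,Y_m$.

  Let $U'\subseteq\kk^Y$ and $U''\subseteq U_j$ be the image and the kernel of the restriction of $U_j$ to $Y$.
  The image of $Q_jU_j$ under restriction contains $fU'+gU'$, and the kernel contains $zU''$ for a unit $z\in Q_j$.
  Consequently
  \[
    \dim(U'+hU')\leq\dim Q_jU_j-\dim U''=\dim U'+\delta_j .
  \]
  Let $U'_k=\{u : u,hu,\dotsc,h^ku\in U'\}$.
  Then $U'_{k+1}$ is the kernel of the map $U'_k\to(U'+hU')/U'$ given by multiplication by $h^{k+1}$.
  Hence $U'_{m-1}$ has codimension at most $(m-1)\delta_j$ in $U'$.

  The indicator function of each class is a polynomial in $h$ of degree less than $m$.
  So an element of $U'_{m-1}$ is a sum of elements of $U'$, each supported on one class.
  Since $U''\subseteq U^\circ$, the preimage of $U'_{m-1}$ in $U_j$ lies in $U^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: delta}]
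  Combine Lemmas~\ref{lem: codim large} and \ref{lem: codim small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: all fields}]
  By Proposition~\ref{prop: delta}, $\delta_j\geq1$ for each of the $\lfloor(n-1)/2\rfloor$ even numbers $0 \leq j\leq n-3$.
  The first claim now follows from \eqref{eq: telescope}.

  If the expression is defined over $\F_q$, choose $W$ defined over $\F_q$.
  Up to scalars there are $q^2+q+1$ nonzero linear forms on $W$ over $\F_q$, so $m\leq\binom{q^2+q+2}{2}\leq2q^4$.
  The sum of $\binom{n-3}{j}$ over even $j$ is at least $2^{n-4}$, and the second claim follows.
\end{proof}

For $n=4$ we can do better by working from both ends at once.

\begin{prop}\label{prop: det4}
  The tensor rank of $\Det_4$ is $12$ over every field.
\end{prop}

\begin{proof}
  The upper bound is \eqref{eq: upper bound} in characteristic two; for other fields see \cite{HJK}.

  For the lower bound we first show that $\dim Q_0\geq3$.
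  Note that $\dim Q_0$ is the dimension of the span of the quadrics $\ell_{t,1}\ell_{t,2}$,
  and $\dim U_2$ is that of the span of the tensors $\ell_{t,1}\otimes\ell_{t,2}$.
  Suppose all the quadrics lie in the span of two of them, $\alpha\beta$ and $\alpha'\beta'$.
  Then every $\ell_{t,1}$ lies in the span of $\alpha,\beta,\alpha',\beta'$.
  The $\ell_{t,1}$ span $V^*$, so these four forms are independent,
  and $c\,\alpha\beta+c'\alpha'\beta'$ is irreducible whenever $cc'\neq0$.
  This leaves only four possibilities for $\ell_{t,1}\otimes\ell_{t,2}$ up to scalars,
  contradicting the surjectivity of $\pi_2$.

  Thus $\dim U_2\geq6+\dim Q_0\geq9$.
  Likewise the span $\widetilde U_2$ of the products $v^{(3)}w^{(4)}$ has dimension at least $9$.
  The bilinear form $\tau(u\tilde u)$ is nondegenerate on $A$, and by \eqref{eq: tau} it has rank $6$ on $U_2\times\widetilde U_2$.
  Hence $r\geq9+9-6=12$.
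\end{proof}

\section{Minimal decompositions over the field with two elements}\label{sec: F2}

From now on $\kk=\F_2$, $n\geq3$, and $N=2^n$.
Let $\ccG$ be the set of ordered bases $(v_1,\dotsc,v_n)$ of $V$, with the uniform probability measure $\mu$.
By a \defining{term} we mean a tuple $\ell=(\ell_1,\dotsc,\ell_n)$ of nonzero linear forms;
over $\F_2$ this is the same thing as a tensor of rank one. Its \defining{box} is
\[
  B(\ell)=\{(v_1,\dotsc,v_n)\in\ccG : \ell_1(v_1)=\dotsb=\ell_n(v_n)=1\}.
\]
The determinant equals $1$ on $\ccG$, so the boxes of any decomposition cover $\ccG$.
This is the only property we use.

\begin{prop}\label{prop: cover}
  Suppose the boxes of $r\leq N-n$ terms cover $\ccG$.
  Then $r=N-n$, and there are distinct $a_1,\dotsc,a_n\in V^*$ such that the terms are
  $(u+a_1,\dotsc,u+a_n)$ for $u\in V^*\setminus\{a_1,\dotsc,a_n\}$.
\end{prop}

We will see that such a cover has almost no room for overlaps,
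whereas two boxes do overlap unless their terms are translates of one another. Put
\[
  \phi_k=\prod_{i=0}^{k-1}\frac{1}{2^{n-i}-1},\qquad \sigma=\sum_{k=0}^n\binom nk\phi_k .
\]
The first lemma is a known evaluation of a Gauss sum over $\GL_n$, see \cite{LiHu}; we include the short proof.

\begin{lem}\label{lem: Gauss}
  If $f_1,\dotsc,f_n\in V^*$ span a space of dimension $k$,
  then the average of $(-1)^{f_1(v_1)+\dotsb+f_n(v_n)}$ over $\ccG$ is $(-1)^k\phi_k$.
\end{lem}

\begin{proof}
  We use induction on $k$, for spaces $V$ of all dimensions. The case $k=0$ is clear, so assume that $f_1\neq0$.
  If $f_1(w)=1$ for some $w\in\langle v_2,\dotsc,v_n\rangle$, then the contributions of $v_1$ and $v_1+w$ cancel.
  The remaining bases have $\langle v_2,\dotsc,v_n\rangle=\ker f_1$ and $f_1(v_1)=1$, and they have measure $1/(2^n-1)$.
  The restrictions of $f_2,\dotsc,f_n$ to $\ker f_1$ span a space of dimension $k-1$, and the induction hypothesis applies to them.
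\end{proof}

\begin{lem}\label{lem: box}
  Every term satisfies $1\leq N\mu(B(\ell))\leq\sigma$.
\end{lem}

\begin{proof}
  For $S\subseteq\{1,\dotsc,n\}$ let $\rho(S)=\dim\langle\ell_i : i\in S\rangle$.
  The indicator function of the box is $\prod_i\frac12\bigl(1-(-1)^{\ell_i(v_i)}\bigr)$, so by Lemma~\ref{lem: Gauss}
  \[
    N\mu(B(\ell))=\sum_S(-1)^{|S|+\rho(S)}\phi_{\rho(S)} .
  \]
  We cancel terms as in Whitney's broken circuit theorem \cite{Whitney}.
  Call an index $i$ active for $S$ if $\ell_i\in\langle\ell_j : j\in S,\ j>i\rangle$.
  On the sets having an active index, adding or removing the largest one
  is an involution which preserves $\rho$ and reverses the sign.
  Every other set has $\rho(S)=|S|$ and contributes $\phi_{|S|}>0$. The empty set is one of these.
\end{proof}

\begin{lem}\label{lem: sigma}
  $(N-n)\sigma<N+\frac1{10}$.
\end{lem}

\begin{proof}
  For $n=3$ we have $\sigma=\frac{34}{21}$ and $5\sigma=8+\frac2{21}$.
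  Suppose $n\geq4$ and let
  \[
    \epsilon=\frac{n(n-1)(n-2)}{(N-1)(N-2)}.
  \]
  This decreases with $n$, so $\epsilon\leq\frac4{35}$.
  The summands of $\sigma$ with $k\leq2$ contribute
  \[
    (N-n)\left(1+\frac{n}{N-1}+\frac{n(n-1)}{(N-1)(N-2)}\right)=N-\epsilon .
  \]
  The summand with $k=3$ contributes $\frac43\epsilon\,(N-n)/(N-4)\leq\frac43\epsilon$.
  For $k\geq3$, passing from $k$ to $k+1$ multiplies the summand by $\frac{n-k}{(k+1)(2^{n-k}-1)}\leq\frac14$.
  Altogether $(N-n)\sigma\leq N-\epsilon+\frac{16}{9}\epsilon\leq N+\frac4{45}$.
\end{proof}

Say that two terms $\ell,\ell'$ are \defining{parallel} if $\ell_i+\ell_i'$ does not depend on $i$.
This is an equivalence relation.

\begin{lem}\label{lem: overlap}
  If $\ell$ and $\ell'$ are not parallel, then $\mu(B(\ell)\cap B(\ell'))\geq\frac{1}{4(N-1)(N-2)}$.
\end{lem}

\begin{proof}
  If $\ell_i'=\ell_i$, replacing $\ell'_i$ by another nonzero form can only shrink the intersection,
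  and we can do this without making the terms parallel.
  So we may assume that each $H_i=\ker(\ell_i+\ell_i')$ is a hyperplane and, after reordering, that $H_1\neq H_n$.

  The affine space $F_i=\{v : \ell_i(v)=\ell_i'(v)=1\}$ has $N/4$ elements and spans $H_i$.
  Thus at least $N/8$ of its elements lie outside any given hyperplane other than $H_i$.
  We now choose a basis with $v_i\in F_i$, one vector at a time.
  There are at least $N/8$ choices of $v_1\in F_1\setminus H_n$.
  For $2\leq k\leq n-1$, at most half of the $2^{k-1}$ vectors in $\langle v_1,\dotsc,v_{k-1}\rangle$ lie in $F_k$,
  which leaves at least $(N-2^k)/4$ choices of $v_k$.
  Finally $\langle v_1,\dotsc,v_{n-1}\rangle\neq H_n$, so there are at least $N/8$ choices of $v_n$.
  Dividing the product of these numbers by $|\ccG|=\prod_{k=0}^{n-1}(N-2^k)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: cover}]
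  Let $B_1,\dotsc,B_r$ be the boxes, and let $\nu\geq1$ be the sum of their indicator functions.
  By Lemmas~\ref{lem: box} and \ref{lem: sigma},
  \begin{equation}\label{eq: excess}
    0\leq N\int_{\ccG}(\nu-1)\,d\mu\leq r\sigma-N<\frac1{10}-(N-n-r)\sigma .
  \end{equation}
  Since $\sigma\geq1$, this forces $r=N-n$.

  Suppose the terms are not all parallel, and let $B_s$ come from a smallest parallel class.
  At least $r/2$ terms lie outside that class. By Lemma~\ref{lem: overlap} and \eqref{eq: excess},
  \[
    \frac{N-n}{8(N-1)(N-2)}\leq\sum_{t\neq s}\mu(B_s\cap B_t)=\int_{B_s}(\nu-1)\,d\mu<\frac{1}{10N}.
  \]
  That is, $5N(N-n)<4(N-1)(N-2)$.
  This reads $200<168$ for $n=3$ and $960<840$ for $n=4$, and for $n\geq5$ it contradicts $N\geq5n$.

  So there are $a_1,\dotsc,a_n\in V^*$ such that every term has the form $(u+a_1,\dotsc,u+a_n)$,
  necessarily with $u\notin\{a_1,\dotsc,a_n\}$.
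  For each such $u$ the box of $(u+a_1,\dotsc,u+a_n)$ is nonempty, by Lemma~\ref{lem: box}.
  These boxes are pairwise disjoint, because $u$ is determined by its values on a basis.
  Therefore all of them occur in the cover.
  As there are only $N-n$ terms, the $a_i$ are distinct and each $u$ occurs once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: classification}]
  The stated expressions are decompositions of length $N-n$, by \textsection\ref{sec: explicit}.
  By Proposition~\ref{prop: cover} there are no others of this or smaller length.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: uniqueness}]
  Any one term determines the differences $a_i+a_j$.
  Hence two tuples $(a_1,\dotsc,a_n)$ give the same decomposition exactly when they differ by a translation,
  and the count follows.
  The orbits under $\GL(V)$ and permutations of the factors correspond to
  the $n$-element subsets of $V^*$ up to affine transformations.
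  Three distinct points over $\F_2$ are affinely independent, so for $n=3$ there is one orbit.
  For $n\geq4$ there are both independent and dependent subsets.
\end{proof}

\begin{example}
  For $n=4$ there are $15\cdot14\cdot13=2730$ minimal decompositions, in two orbits.
  One has $2520$ elements and contains the formula of \cite{HGJ}.
  The other has $210$ elements and is given by $(a_1,a_2,a_3,a_4)=(0,\,e_1^*,\,e_2^*,\,e_1^*+e_2^*)$.
\end{example}

\end{document}
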